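\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}

\def\calA{\mathcal{A}}
\def\calC{\mathcal{C}}
\def\calF{\mathcal{F}}
\def\calG{\mathcal{G}}
\def\bbR{\mathbb{R}}
\def\eps{\varepsilon}
\newtheorem{observation}{Observation}

\begin{document}

\title{On the Two-Center Problem in Higher Dimensions and Two-Sided Cuttings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
The two-center problem asks for two congruent balls of minimum radius $r^*$ that together cover $n$ given points in $\bbR^d$. Let $r_0$ be the radius of the smallest single ball covering the points, and let $\beta^*=1-r^*/r_0$. The planar problem takes $O(n\log n)$ time, and for $d=3$ Agarwal, Ben Avraham, and Sharir [CGTA'13] obtained $O(n^2\log^5 n/(\beta^*)^3)$ expected time. For $d\geq 4$, we know of no published algorithm with an exponent below $d$, even when $\beta^*$ is a constant. We give, for every fixed $d$, an exact algorithm of $O((n^{d-1+\eps}/\beta^*)\log^{O(1)}U)$ expected time, where the coordinates are integers of absolute value at most $U$. Thus the exponent $d-1$, known in two and three dimensions, is attained in all dimensions whenever two balls do noticeably better than one. The main tool is a new kind of cutting, in which each point may be classified either by one of the balls or by the bisector of the two centers.
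\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $S$ be a set of $n$ points in $\bbR^d$, where $d\geq 2$ is fixed. In the 2-center problem we must cover $S$ by two congruent balls whose radius is as small as possible. We write $r^*$ for this radius, $r_0$ for the radius of the smallest enclosing ball of $S$, and $\beta^*=1-r^*/r_0$ for the relative gain from using a second ball.

The planar problem is well understood. Hershberger and Suri~\cite{HS} solved its decision version in $O(n^2\log n)$ time, and Sharir~\cite{Sh} found the first near-linear algorithm. Eppstein~\cite{Ep} and Chan~\cite{Ch99} reduced the logarithmic factors, and Wang~\cite{Wa} reached $O(n\log^2 n)$ deterministic time by maintaining circular hulls. After further work by Choi and Ahn~\cite{CA}, Cho, Oh, Wang, and Xue~\cite{COWX} obtained the optimal $O(n\log n)$ bound.

Much less is known in higher dimensions. The bisector of the two centers splits $S$ in one of $O(n^d)$ ways. Trying all of them takes $O(n^{d+1})$ time, which standard data structures reduce to $O(n^{d+\eps})$. For $d=3$, a bound of $O(n^{3+\eps})$ was given by Agarwal, Efrat, and Sharir~\cite{AES}. Agarwal, Ben Avraham, and Sharir~\cite{ABS} improved it to $O(n^3\log^5n)$ expected time. They also carried part of Sharir's planar approach over to $\bbR^3$ and obtained $O(n^2\log^5n/(\beta^*)^3)$ expected time. For $d\geq 4$ we are not aware of any published algorithm that avoids a factor of $n^d$, even for constant $\beta^*$.

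On the negative side, the exponent must grow linearly with $d$ under the Exponential Time Hypothesis~\cite{CGKMR}. Blank et al.~\cite{Bl} proved that the case $d=3$ is 3SUM-hard, already for balls whose centers are far apart. (The 3SUM hypothesis itself has since been refuted; see~\cite{Fi}.)

Our result saves a factor of nearly $n$ in every dimension.

\begin{theorem}\label{theo:main}
For every $d\geq 2$ and $\eps>0$ there is a constant $c$ for which the following hold.
\begin{enumerate}
\item If the coordinates of $S$ are integers of absolute value at most $U\geq 2$, then an optimal pair of balls can be computed in
\[
O\left(\frac{n^{d-1+\eps}}{\beta^*}\,\log^c U\right)
\]
expected time.
\item For real coordinates and any $0<\theta<1/2$, a covering pair of radius at most $(1+\theta)r^*$ can be computed in the same time with $U$ replaced by $1/(\beta^*\theta)$.
\end{enumerate}
The algorithm is not given $\beta^*$, and its output is always correct.
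\end{theorem}

For polynomially bounded coordinates, the time is $O(n^{d-1+\eps})$ whenever $\beta^*\geq n^{-o(1)}$. The dependence on $1/\beta^*$ is linear in all dimensions, whereas it is cubic in~\cite{ABS}. Consequently, the exponent stays below $d$ as long as $\beta^*\geq n^{-1+\Omega(1)}$.

The theorem does not settle the problem for all inputs. We have not been able to remove the factor $1/\beta^*$ or the dependence on the bit length, and we prove no lower bound.

\subsection{Our Techniques}

We start as in~\cite{Sh,ABS}. Fix the radius and push the two balls $D_1$ and $D_2$ together as far as possible. Then $\partial D_1$ touches a point far from the bisector. A rough guess of the bisector gives a set $L\subseteq D_1$ that contains this point. The center of $D_1$ therefore lies on the boundary of the intersection of the balls around $L$, a surface of dimension $d-1$. The spheres around the other points form an arrangement on this surface, and the algorithms of~\cite{Sh,ABS} visit its cells. For $d=3$, the key fact in~\cite{ABS} is that two spheres meet only $O(1)$ times on the relevant part of the surface.

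The analogous fact is false for $d=4$. Take three points with $x_1<0$ on the circle of radius $4/5$ about the origin in the $x_1x_2$-plane. The unit balls through them have their centers on the circle of radius $3/5$ in the $x_3x_4$-plane. A point with $x_1=1/2$ can be placed so that it forbids just one arbitrarily short arc of this circle. So the circle can cross the surface $\Omega(n)$ times, although $L$, the centers, and the three points are separated by parallel hyperplanes.

We get around this by not insisting on knowing which points $D_1$ covers. A point can be assigned to a ball if we know its side of $\partial D_1$, and also if we know its side of the bisector. Troublesome tuples like the one above do not lie near any possible bisector, so the second test is useful for them. The difficulty is to choose a test for every point while spending only $d-1$ parameters on the two tests together.

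\paragraph{Two-sided cuttings.}
We show that any sample $R\subseteq S$ contains at most $d-1$ points from which, with a few additional bits, one can locate both $D_1$ and the bisector accurately enough to settle every point of $R$ by at least one test. Random sampling then gives about $s^{d-1}$ subproblems with $n/s$ unassigned points each. An ordinary cutting would give $s^d$.

To find the $d-1$ points, we let two ellipsoids describe the uncertainty about $D_1$ and about the bisector, and we balance them against each other with Brouwer's theorem. Matroid intersection then extracts a set that controls both ellipsoids at once. This construction is modeled on matroid kernels, Fleiner's generalization of stable matchings~\cite{Fl}. The normalization of the ellipsoids resembles Forster's transform~\cite{Fo}, the cells are built from Macbeath regions~\cite{Mac}, and the sampling step is the usual compression argument~\cite{LW}.

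\paragraph{Outline.}
Section~\ref{sec:pre} fixes notation and provides two subroutines. Section~\ref{sec:decision} solves the decision problem, assuming the main lemma on two-sided cuttings. Section~\ref{sec:opt} derives Theorem~\ref{theo:main}. The main lemma is proved in Section~\ref{sec:cells}, except for a statement from linear algebra, which is proved in Section~\ref{sec:basis}.

\section{Preliminaries}
\label{sec:pre}

Hidden constants may depend on $d$ and $\eps$. We use the real RAM and make the usual assumption that algebraic problems of constant size are solved in constant time. No general position is assumed.

Let $\tau(P)$ be the radius of the smallest enclosing ball of $P$, with $\tau(\emptyset)=0$. The \emph{cost} of a partition $S=S_1\cup S_2$ is $\max\{\tau(S_1),\tau(S_2)\}$, so $r^*$ is the minimum cost. We assume that $S$ has at least three distinct points. Then $0<r^*<r_0$; for the second inequality, cut the smallest enclosing ball by a generic hyperplane through its center.

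Let $\calA$ be the $(d+1)$-dimensional space of affine functions on $\bbR^d$, and let $\calF=\{a-|x|^2: a\in\calA\}$. The ball with center $c$ and radius $r$ is represented by the function $r^2-|x-c|^2\in\calF$. Note that $\calF$ is an affine space, the difference of two of its members lies in $\calA$, and $f\mapsto\max_x f(x)$ is convex on $\calF$.

The first subroutine answers convex programming queries. Results of this kind are standard~\cite{Mat,Ch96}; we include a proof of the version we need.

\begin{lemma}\label{lem:query}
A set $P$ of $m\leq n$ points can be preprocessed in $O(m^{\lceil d/2\rceil+\eps})$ expected time so that the following query takes $O(n^\eps)$ expected time. Minimize a convex function of $O(1)$ variables $y$ over a compact convex set, both of constant description complexity, subject to $O(1)$ conditions ``$F(y)\geq 0$ on $P$'', where each $F$ is an affine map into $\calF$ and each $P$ is a preprocessed set.
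\end{lemma}
\begin{proof}
Break ties lexicographically. Then every program has a basis of at most $b=O(1)$ points, and answers do not depend on random choices.

Reporting the points $q\in P$ with $f(q)<0$ is a halfspace range reporting query on the points $(q,|q|^2)\in\bbR^{d+1}$. After preprocessing within the stated bound, it takes $O(\log m)$ time plus the output size~\cite{CS}. In addition, we draw $b+1$ independent samples of $P$, keeping each point with probability $n^{-\eps}$, and preprocess them recursively to depth $\lceil 1/\eps\rceil$.

A query follows Clarkson~\cite{Cl}. In round $i$, we recursively solve the program on the $i$-th samples together with the violators found in earlier rounds, and we report the points violating the result. The expected number of violators is $O(n^\eps)$. Every round with a violator finds a new point of a fixed basis, so $b+1$ rounds suffice. There are $O(1)$ recursive calls in total. Those at the bottom have $O(n^\eps)$ constraints in expectation and are solved in linear time. \qed
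\end{proof}

In particular, $\tau$ of a union of $O(1)$ preprocessed sets is obtained by one query. The second subroutine replaces a convex set by a simplex.

\begin{lemma}\label{lem:round}
There is a constant $\nu\geq 1$, depending only on $d$, with the following property. Let $X$ be a nonempty compact convex set in a space of dimension at most $d+1$. By optimizing $O(1)$ linear functions over $X$, one can find a point $z\in X$ and a simplex $\Delta$ with
\[
X\subseteq\Delta\subseteq z+\nu(X-z)\qquad\text{and}\qquad z-X\subseteq\nu(X-z).
\]
\end{lemma}
\begin{proof}
Choose $w_0\in X$. As long as $X$ is not in the affine hull of $w_0,\ldots,w_{i-1}$, find a linear function $\ell_i$ that is constant on this hull but not on $X$, and let $w_i\in X$ maximize $|\ell_i(w_i-w_0)|$. At the end, every point of $X$ has the form $w_0+\sum_i t_i(w_i-w_0)$, and applying $\ell_i$ gives $|t_i|\leq 1+\sum_{j>i}|t_j|$. So all $t_i$ are $O(1)$. Let $T\subseteq X$ be the simplex spanned by the $w_i$, and let $z$ be its centroid. For a suitable $\nu$, both $X-z$ and $z-X$ lie in $\nu(T-z)$. Take $\Delta=z+\nu(T-z)$. \qed
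\end{proof}

\section{The Decision Problem}
\label{sec:decision}

In this section we are given a radius $r$, a number $0<\beta<1$ with $r\leq(1-\beta)r_0$, and a tolerance $0<\zeta\leq 1/n$. We compute a partition of $S$ whose cost is at most $(1+8\zeta)r$ whenever $r^*\leq r$. We scale so that $r=1$ and place the origin at a point of $S$.

Suppose that $r^*\leq 1$. Among all pairs of unit balls covering $S$, let $D_1,D_2$ minimize the distance $\delta$ between their centers $c_1,c_2$. Since $1+\beta\leq r_0\leq 1+\delta/2$, we have $\delta\geq 2\beta$.

If $\delta>4$, then separating the points within distance $2$ of the origin from the others gives a partition of cost at most $1$. The algorithm always tries this partition. We may thus assume that $\delta\leq 4$. Then $S$, $c_1$, and $c_2$ lie in the ball $\Gamma$ of radius $6$ about the origin. (If $S\not\subseteq\Gamma$, the algorithm tries nothing else.)

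Let $e=(c_1-c_2)/\delta$ and $h(x)=e\cdot(x-(c_1+c_2)/2)$. Then
\begin{equation}\label{eq:bisector}
|x-c_2|^2-|x-c_1|^2=2\delta h(x),
\end{equation}
so the points of $S$ with $h\geq 0$ are in $D_1$ and those with $h\leq 0$ are in $D_2$. The following observation is the one used in~\cite{Sh,ABS}.

\begin{observation}\label{obs:touch}
Some point $p\in S\cap\partial D_1$ satisfies $h(p)\geq h(c_1)\geq\beta$.
\end{observation}
\begin{proof}
We have $h(c_1)=\delta/2\geq\beta$. If every point of $S\cap\partial D_1$ had $h(p)<h(c_1)$, then $c_1$ could move slightly toward $c_2$ without uncovering any point. This contradicts the minimality of $\delta$. \qed
\end{proof}

By trying $2d$ choices of an axis and a sign, we may assume that the last coordinate $e_d$ of $e$ is positive and has the largest absolute value. Let $H\subset\calA$ be the $d$-dimensional space of functions that do not depend on $x_d$, and let $\calG=x_d+H$. We give $H$ the Euclidean norm $|w\cdot x+t|=(72|w|^2+2t^2)^{1/2}$, so that $|\psi(x)|\leq|\psi|$ for all $\psi\in H$ and $x\in\Gamma$. The solution is represented by
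\[
f^*=1-|x-c_1|^2\in\calF\qquad\text{and}\qquad g^*=h/e_d\in\calG .
\]
The coefficients of $g^*$ are $O(1)$.

A \emph{cell} is a pair of simplices, one in $\calF$ and one in $\calG$. It \emph{contains} $(f,g)$ if the first simplex contains $f$ and the second contains $g$. A point $q$ is \emph{positive} for a cell if all functions in one of its two simplices have value at least $-2\zeta$ at $q$. Otherwise, $q$ is \emph{negative} if all functions in one of the two simplices are negative at $q$. In the remaining case $q$ is \emph{undecided}.

\begin{observation}\label{obs:valid}
If a cell contains $(f^*,g^*)$, then its positive points of $S$ are within distance $1+8\zeta$ of $c_1$, and its negative points of $S$ are in $D_2$.
\end{observation}
\begin{proof}
If $f^*(q)<0$ or $g^*(q)<0$, then $q\in D_2$. If $f^*(q)\geq-2\zeta$, then $|q-c_1|^2\leq 1+2\zeta$. If $g^*(q)\geq-2\zeta$, then $h(q)\geq-2\zeta$. In that case either $q\in D_1$, or $q\in D_2$ and \eqref{eq:bisector} gives $|q-c_1|^2\leq 1+16\zeta$. \qed
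\end{proof}

For a nonempty set $L\subseteq S$, define
\[
W(L)=\{f\in\calF:\ f\geq 0\text{ on }L\text{ and }f\leq 1\text{ on }\bbR^d\}.
\]
This compact convex set represents the balls of radius at most $1$ that cover $L$. For a simplex $G\subset\calG$, we call a pair $(f,g)\in W(L)\times G$ \emph{tight} if there are $p\in L$ and $c\in\Gamma$ with
\[
f(p)=0,\qquad f(c)=1,\qquad g(p)\geq\beta,\qquad g(c)\geq\beta .
\]
Our main lemma, proved in Section~\ref{sec:cells}, is the following.

\begin{lemma}\label{lem:main}
There is a constant $c_0\geq 2$, depending only on $d$, such that the following holds when $G$ has diameter at most $\beta/c_0$. Every $Q\subseteq S$ with $|Q|\leq d-1$ determines a family $\calC(Q)$ of $O(\log^{2d-1}(1/\zeta))$ cells, each computable by $O(1)$ queries of Lemma~\ref{lem:query} on $L$. For every tight pair $(f,g)$ and every $R\subseteq S$, there are $Q\subseteq R$ with $|Q|\leq d-1$ and a cell of $\calC(Q)$ that contains $(f,g)$ and has no undecided point in $R$.
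\end{lemma}

The algorithm builds a tree. Each node has a list $C$ of unassigned points, and the list of the root is $S$. A child assigns some points of $C$ to the first ball and some to the second, and keeps the rest as its own list. We preprocess the two newly assigned sets by Lemma~\ref{lem:query}.

A node with an empty list is a leaf and represents a partition of $S$. The tree will have constant depth, so two queries give the cost of this partition. We return the cheapest partition found. Let $s=\lceil n^\eps\rceil$. The tree is built in two phases.

\paragraph{The first phase.}
Each $q\in S$ defines the hyperplane $\{g: g(q)=0\}$ in $\calG$. We take a simplex of constant size that must contain $g^*$, and we add the hyperplanes of a grid of spacing $1/n$ covering it. This gives $N=\Theta(n)$ hyperplanes in total.

A node of the first phase has a simplex crossed by some number $m$ of these hyperplanes. We divide it into $O(s^d)$ simplices, the interior of each being crossed by at most $m/s$ hyperplanes. This takes $O(ms^d)$ time~\cite{Cha}. Each new simplex is a child. It assigns $q\in C$ to the first ball if $g(q)\geq 0$ throughout the simplex, and to the second ball if $g(q)\leq 0$ throughout.

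We do this for $l$ levels, where $l$ is the least integer with $s^l\geq\min\{N+1,c'/\beta\}$ and $c'$ is a large constant. If the minimum is $N+1$, then all lists become empty. Otherwise $N\beta/c'\geq 1$, and a simplex at depth $l$ is crossed by at most $N\beta/c'$ grid hyperplanes. Its diameter is then $O(\beta/c')$, which is at most $\beta/c_0$ when $c'$ is large enough.

\paragraph{The second phase.}
Consider a node at depth $l$ with a nonempty list. Let $G$ be its simplex, and let $L$ be the set of all points it and its ancestors assign to the first ball. We discard the node if $L$ or $W(L)$ is empty. Otherwise $G$ and $L$ stay fixed in its whole subtree.

At a node of this subtree with list $C$, we draw $k=\Theta(s\log(1/\zeta))$ independent uniform points from $C$ and let $R$ be the resulting set. We compute $\calC(Q)$ for all $Q\subseteq R$ with $|Q|\leq d-1$, and keep the cells that have no undecided point in $R$. If a kept cell has more than $|C|/s$ undecided points in $C$, we start over with a new sample. Otherwise each kept cell becomes a child, which assigns the positive points of $C$ to the first ball and the negative ones to the second.

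To bound the probability of starting over, fix at most $d-1$ of the draws, and fix a cell that they determine. If this cell has more than $|C|/s$ undecided points in $C$, the other draws miss all of them with probability at most $\exp(-(k-d)/s)$. There are $O(k^{d-1}\log^{2d-1}(1/\zeta))$ cases, and $s\leq 1/\zeta$ when $\eps\leq 1$. For a suitable constant in $k$, a sample therefore succeeds with probability at least $1/2$.

\paragraph{Correctness.}
Follow the simplices containing $g^*$ through the first phase. All assignments on this path agree with $D_1$ and $D_2$. Suppose that we reach depth $l$ with a nonempty list. Then $L\subseteq D_1$. The point $p$ of Observation~\ref{obs:touch} has $g^*(p)\geq\beta$, so $g(p)>0$ for all $g\in G$. Hence $p\in L$, and $(f^*,g^*)$ is tight.

By Lemma~\ref{lem:main}, every non-leaf node below this one has a child whose cell contains $(f^*,g^*)$. By Observation~\ref{obs:valid}, following these children leads to a leaf of cost at most $1+8\zeta$.

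\paragraph{Running time.}
A list at depth $i$ has at most $N/s^i$ points. So internal nodes satisfy $s^i\leq N$, and the depth is $O(1)$. Let $\lambda=O(\log^{3d}(1/\zeta))$. A node has at most $s^d\lambda$ children in the first phase and at most $s^{d-1}\lambda$ in the second. Thus there are at most $s^l(s^{d-1}\lambda)^i$ nodes at depth $i$.

Since $\lceil d/2\rceil\leq d-1$, an internal node at depth $i$ spends $O(s^d\lambda\, n^\eps(N/s^i)^{d-1})$ expected time. This includes the preprocessing for its children and the evaluation of those that are leaves. As $s^l=O(s/\beta)$, the total is $n^{d-1+O(\eps)}\lambda^{O(1)}/\beta$. Replacing $\eps$ by a smaller constant gives the following.

\begin{theorem}\label{theo:decision}
Given $r$, $\beta$, and $\zeta$ as above, we can compute in $O((n^{d-1+\eps}/\beta)\log^{O(1)}(1/\zeta))$ expected time a partition of $S$ whose cost is at most $(1+8\zeta)r$ whenever $r^*\leq r$.
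\end{theorem}

\section{The Optimization Problem}
\label{sec:opt}

We now prove Theorem~\ref{theo:main}, beginning with its second part.

We first estimate $\beta^*$. For $\beta=1/2,1/4,\ldots$, apply Theorem~\ref{theo:decision} with $r=(1-\beta)r_0$ and $\zeta=\min\{1/n,\beta/16\}$. Stop as soon as the returned cost is at most $(1-\beta/2)r_0$. This happens at the latest when $\beta\leq\beta^*$. So the final value satisfies $\beta\geq\beta^*/2$ and $r^*\leq(1-\beta/2)r_0$.

Next, compute in linear time a value $r'$ with $r^*\leq r'\leq 2r^*$~\cite{Go}. Put $r_1=r'/2$ and $r_2=\min\{r',(1-\beta/2)r_0\}$, so that $r_1\leq r^*\leq r_2$. All further calls use the parameters $\beta/2$ and $\zeta=\min\{1/n,\theta/32\}$. One call gives a partition of cost at most $(1+8\zeta)r_2$.

Now repeatedly call the algorithm with $r=(r_1+r_2)/2$. If the returned cost is at most $(1+8\zeta)r$, set $r_2=r$. Otherwise $r^*>r$, and we set $r_1=r$. After $O(\log(1/\zeta))$ calls we have $r_2\leq(1+\zeta)r_1$. We then hold a partition of cost at most $(1+8\zeta)(1+\zeta)r^*\leq(1+\theta)r^*$. Powers of $\log n$ are absorbed into $n^\eps$, which proves the second part.

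For the first part, recall that the center of a smallest enclosing ball is the circumcenter of at most $d+1$ affinely independent points, taken within their affine hull. By Cramer's rule, each $\tau(P)^2$ with $P\subseteq S$ is a ratio of integers bounded by $U^{O(1)}$. Distinct positive values of $\tau$ therefore differ by a factor of at least $1+U^{-O(1)}$. Hence $\beta^*\geq U^{-O(1)}$, and for a suitable $\theta=U^{-O(1)}$ the partition found above is optimal. \qed

\section{Two-Sided Cuttings}
\label{sec:cells}

This section proves Lemma~\ref{lem:main}. Write $W=W(L)$ and $\eta=\beta/c_0$, and fix some $g_0\in G$.

If $\tau(L)=1$, then $W$ is a single point, and the cell $(W,G)$ has no undecided points. If $\tau(L)>1$, there is no tight pair. We therefore assume that $\tau(L)<1$, so $W$ has nonempty interior.

For a positive definite quadratic form $A$, let $\|\cdot\|_A$ be its norm and $\|\cdot\|_A^*$ the dual norm on linear forms. Inequalities between quadratic forms are meant pointwise. We need the following lemma, whose proof is in Section~\ref{sec:basis}.

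\begin{lemma}\label{lem:basis}
There is a constant $0<\gamma\leq 1$, depending only on $d$, with the following property. Let $A$ and $B$ be positive definite quadratic forms on $\calA$ and $H$, respectively, and suppose that
\begin{equation}\label{eq:balance}
A=J+\tfrac12\xi^2+\sum_{q\in R}\pi_q\alpha_q^2,\qquad\quad
B=J'+\sum_{q\in R}\pi_q\alpha_q'^2 .
\end{equation}
Here $R$ is finite, $\pi_q\geq 0$, the forms $J,J'$ are positive semidefinite, and $\xi,\alpha_q,\alpha'_q$ are linear forms with $\|\xi\|^*_A=\|\alpha_q\|^*_A=\|\alpha'_q\|^*_B=1$. Then there is a set $Q\subseteq\{q:\pi_q>0\}$ such that:
\begin{enumerate}
\item[(i)] for any numbers $t_q\in[-1,1]$, there are $\varphi\in\calA$ and $\psi\in H$ with $\alpha_q(\varphi)=\alpha'_q(\psi)=t_q$ for all $q\in Q$, and $\|\varphi\|_A,\|\psi\|_B\leq 1/\gamma$;
\item[(ii)] $\gamma^2B\leq J'+\sum_{q\in Q}\alpha_q'^2$;
\item[(iii)] one of the following holds:
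\begin{enumerate}
\item[(a)] $|Q|\leq d-1$ and $\gamma^2A\leq J+\sum_{q\in Q}\alpha_q^2$;
\item[(b)] $|Q|=d-1$ and $\gamma^2A\leq J+\xi^2+\sum_{q\in Q}\alpha_q^2$;
\item[(c)] $|Q|=d$ and $\gamma^2A\leq \xi^2+\sum_{q\in Q}\alpha_q^2$.
\end{enumerate}
\end{enumerate}
\end{lemma}

With $\nu$ from Lemma~\ref{lem:round}, we fix the following constants, in this order. They depend only on $d$.
\[
\Lambda=\frac{2(d+1)^2}{\gamma},\quad
\iota=\frac{1}{2(d+2)\Lambda},\quad
\rho=\frac{\iota}{1+\nu},\quad
M=\frac{1536\,\nu\Lambda^2}{\rho},\quad
\sigma=\frac{\gamma}{8\Lambda},\quad
c_0=\frac{2+M/\gamma}{\sigma}.
\]

\subsection{The Cells}
\label{sec:construct}

Let $Q$ have at most $d-1$ points. If some function of $\calG$ vanishes on $Q$, let $g_Q$ be the one nearest to $g_0$. The family $\calC(Q)$ has at most one cell for each choice of the following data, where $c''$ is a large constant:
\begin{itemize}
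\item for each $q\in Q$, two powers of two $a_q,a'_q\in[\zeta/(2M),c'']$;
\item for each $q\in Q$, an integer multiple $y_q$ of $\gamma\iota a_q$ with $|y_q|\leq 2(M+1)a_q$, and an integer multiple $y'_q$ of $a'_q$ with $|y'_q|\leq 2(M+1)a'_q$;
\item a sign, and a power of two $t\in[\zeta^{3/2}/c'',1]$.
\end{itemize}
There are $O(\log^{2d-1}(1/\zeta))$ choices. The cell is built as follows, and the choice is skipped if a step cannot be carried out.

\begin{enumerate}
\item Let $X=\{f'\in W: f'(q)=y_q\text{ for all }q\in Q\}$.
\item If $|Q|<d-1$, let $X'=X$. If $|Q|=d-1$, we require $Q$ to be affinely independent. The functions of $\calA$ vanishing on $Q$ then form a plane $\Pi$ containing $g_Q$. Fix a linear form $\ell$ on $\calA$ that vanishes at $g_Q$ but not on all of $\Pi$, and multiply it by the chosen sign. Regard $\ell$ as a function on $\calF$ by applying it to $f'+|x|^2$. With $[\ell_1,\ell_2]=\ell(X)$, let
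\[
X'=\{f'\in X:\ \ell(f')\leq\ell_1+t(\ell_2-\ell_1)\}.
\]
\item Let $z$ be the point that Lemma~\ref{lem:round} gives for $X'$, and define
\begin{align*}
Y&=\{\varphi\in\calA:\ z+\varphi\in W,\ z-\varphi\in W,\text{ and }|\varphi(q)|\leq a_q\text{ for all }q\in Q\},\\
G'&=\{g'\in G:\ |g'(q)-y'_q|\leq a'_q\text{ for all }q\in Q\}.
\end{align*}
\item The cell consists of the simplices that Lemma~\ref{lem:round} gives for $z+(8\Lambda/\rho)Y$ and for $G'$.
\end{enumerate}
All of this takes $O(1)$ queries of Lemma~\ref{lem:query} on $L$.

For the rest of the section, fix a set $R\subseteq S$ and a tight pair $(f,g)$, with the points $p$ and $c$ from the definition. We have to find a good set $Q$ and good data. The algorithm never performs this search, so it need not be constructive.

\subsection{Balancing Two Ellipsoids}
\label{sec:fixed}

Let $V=W-f\subset\calA$. This is a convex body containing $0$. By tightness, every $\varphi\in V$ has $\varphi(p)\geq 0$ and $\varphi(c)\leq 0$. Define the nonzero linear form
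\[
\chi(\varphi)=\frac{\varphi(p)}{g(p)}+\frac{-\varphi(c)}{g(c)} .
\]
Both of its terms are nonnegative on $V$.

For positive definite forms $A$ on $\calA$ and $B$ on $H$, make the following definitions.
\begin{itemize}
\item Let $Z=\{\varphi\in V:\|\varphi\|_A\leq\Lambda\}$. Let $J$ be the quadratic form whose unit ball is the ellipsoid of largest volume in the symmetric body $Z-Z$. By John's theorem~\cite{Ba},
\begin{equation}\label{eq:john}
\{J\leq 1\}\subseteq Z-Z\subseteq\{J\leq d+1\}.
\end{equation}
\item Let $J'(\psi)=|\psi|^2/\eta^2$ and $\xi=\chi/\|\chi\|_A^*$.
\item For $q\in R$, let $u_q=\max\{\varphi(q):\|\varphi\|_A\leq 1\}$ and $u'_q=\max\{\psi(q):\|\psi\|_B\leq 1\}$. Put $\alpha_q(\varphi)=\varphi(q)/u_q$ and $\alpha'_q(\psi)=\psi(q)/u'_q$.
\item For $q\in R$, let
\[
\mu_q=M\cdot\min\left\{\frac{u_q}{|f(q)|+\zeta},\ \frac{u'_q}{|g(q)|+\zeta}\right\},
\qquad
\pi_q=\min\{2,\max\{0,\mu_q-1\}\}.
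\]
\end{itemize}
One may think of $u_q$ and $u'_q$ as our uncertainty about $f(q)$ and $g(q)$. A point has positive weight $\pi_q$ only if both uncertainties are significant, and it then shrinks both ellipsoids.

\begin{lemma}\label{lem:fixed}
Equations \eqref{eq:balance} hold for some $A$ and $B$. Moreover, $\calA$ has a Euclidean norm $|\cdot|_W$ in which $V$ has diameter at most $2(d+1)$ and $A\leq m|\cdot|_W^2$, where $m=O(\zeta^{-3})$.
\end{lemma}
\begin{proof}
By John's theorem, we can choose $|\cdot|_W$ so that $V$ contains a unit ball and has diameter at most $2(d+1)$. The functions of $W$ are uniformly bounded on $\Gamma$, so $|\varphi(q)|=O(|\varphi|_W)$ for all $q\in S$.

Let $m$ be a large constant times $\zeta^{-3}$. Consider the compact convex set of pairs $(A,B)$ with
\[
\frac{|\cdot|_W^2}{(2d+2)^2}\leq A\leq m|\cdot|_W^2,
\qquad
J'\leq B\leq J'+\frac{2nM^2}{\zeta^2}|\cdot|^2 .
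\]
Map each pair to the right-hand sides of \eqref{eq:balance}. This map is continuous. Indeed, $Z$ is a convex body that varies continuously with $A$ because $0\in V$, and the largest inscribed ellipsoid is unique and hence also varies continuously. We check that the map sends the set into itself.

If $\pi_q>0$, then $u_q,u'_q>\zeta/M$. Together with $\pi_q\leq 2$ and $|\psi(q)|\leq|\psi|$, this gives the upper bound for the new $B$. Its lower bound is clear. The lower bound for the new $A$ follows from $\{J\leq 1\}\subseteq V-V$.

It remains to bound the three terms of the new $A$ from above. First, $Z$ contains $\omega V$ for $\omega=\Lambda/(2(d+1)\sqrt m)\leq 1$. So $Z-Z$ contains the $|\cdot|_W$-ball of radius $2\omega$, and \eqref{eq:john} gives
\[
J\leq\frac{d+1}{4\omega^2}|\cdot|_W^2=\frac{(d+1)^3m}{\Lambda^2}|\cdot|_W^2\leq\frac m4|\cdot|_W^2 .
\]
Second, $\frac12\xi^2\leq\frac12A\leq\frac m2|\cdot|_W^2$. Third, $\sum_q\pi_q\alpha_q^2\leq O(n/\zeta^2)|\cdot|_W^2\leq\frac m4|\cdot|_W^2$, because $n\leq 1/\zeta$. Brouwer's theorem now gives a fixed point. \qed
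\end{proof}

From now on, $A$ and $B$ are as in Lemma~\ref{lem:fixed}, and $E$ is the unit ball of $\|\cdot\|_A$. Since $J\leq A$, \eqref{eq:john} implies
\begin{equation}\label{eq:fat}
E\subseteq Z-Z .
\end{equation}
Since $\pi_q\alpha_q^2\leq A$ and $\|\alpha_q\|_A^*=1$, we have $\pi_q\leq 1$, and thus $\mu_q\leq 2$. In other words, for \emph{every} $q\in R$,
\begin{equation}\label{eq:small}
u_q\leq\frac2M(|f(q)|+\zeta)\qquad\text{or}\qquad u'_q\leq\frac2M(|g(q)|+\zeta).
\end{equation}

Let $Q\subseteq R$ be the set given by Lemma~\ref{lem:basis}. It is affinely independent by (i). Each $q\in Q$ has $\mu_q>1$, that is,
\begin{equation}\label{eq:active}
|f(q)|+\zeta<Mu_q\qquad\text{and}\qquad|g(q)|+\zeta<Mu'_q .
\end{equation}
Also, $u_q=O(1)$ by \eqref{eq:fat}, and $u'_q\leq\eta$ because $B\geq J'$.

The next lemma says that $Q$ lies on a hyperplane close to $\{g=0\}$. This is what excludes tuples like the one in Section~\ref{sec:intro}.

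\begin{lemma}\label{lem:flat}
The function $g_Q$ exists, and both $g_Q(p)/g(p)$ and $g_Q(c)/g(c)$ lie in $[1-\sigma,1+\sigma]$. Furthermore, case (c) of Lemma~\ref{lem:basis} does not occur.
\end{lemma}
\begin{proof}
By (i) and \eqref{eq:active}, some $\psi\in H$ agrees with $g$ on $Q$ and has $\|\psi\|_B\leq M/\gamma$. Hence $|\psi|\leq\eta M/\gamma$. The function $g-\psi\in\calG$ vanishes on $Q$ and is within $(1+M/\gamma)\eta$ of $g_0$. So $g_Q$ exists, and
\[
|g_Q-g|\leq(2+M/\gamma)\eta=\sigma\beta .
\]
As $p,c\in\Gamma$ and $g(p),g(c)\geq\beta$, the first claim follows.

Let $\chi_1(\varphi)=\varphi(p)/g(p)$. On $Z$ we have $0\leq\chi_1\leq\chi\leq\Lambda\|\chi\|_A^*$, so $\|\chi_1\|^*_A\leq\Lambda\|\chi\|^*_A$ by \eqref{eq:fat}. The first claim gives $|\chi(g_Q)|\leq2\sigma$ and $\chi_1(g_Q)\geq1/2$. Therefore
\[
|\chi(g_Q)|\leq 4\sigma\chi_1(g_Q)\leq 4\sigma\Lambda\|\chi\|_A^*\|g_Q\|_A ,
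\]
which means $|\xi(g_Q)|\leq\frac\gamma2\|g_Q\|_A$. But $g_Q$ is nonzero and vanishes on $Q$, so case (c) would give $|\xi(g_Q)|\geq\gamma\|g_Q\|_A$. \qed
\end{proof}

We are thus in case (a) or (b), and $|Q|\leq d-1$. The following lemma shows how $Q$ controls the functions of $W$.

\begin{lemma}\label{lem:control}
Let $K\geq 1$ and $\varphi\in V$. Suppose that $|\alpha_q(\varphi)|\leq K$ for all $q\in Q$, and in case (b) also that $\xi(\varphi)\leq K$. Then $\|\varphi\|_A\leq K\Lambda$.
\end{lemma}
\begin{proof}
Otherwise, some multiple $\varphi'=\omega\varphi$ with $0<\omega<1/K$ has norm exactly $\Lambda$. It lies in $Z\subseteq Z-Z$, so $J(\varphi')\leq d+1$ by \eqref{eq:john}. Recall that $\xi\geq 0$ on $V$. The inequality of case (a) or (b) now gives $\gamma^2\Lambda^2\leq(d+1)+1+(d-1)$, contrary to the choice of $\Lambda$. \qed
\end{proof}

\subsection{Choosing the Cell}
\label{sec:choose}

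We now specify the data of Section~\ref{sec:construct}. For $q\in Q$, let $a_q$ and $a'_q$ be the powers of two with $a_q\leq u_q<2a_q$ and $a'_q\leq u'_q<2a'_q$. They lie in the permitted range by \eqref{eq:active}. Let $y'_q$ be the multiple of $a'_q$ nearest to $g(q)$, which is also permitted by \eqref{eq:active}.

To choose the $y_q$, we first find a large ball in $W$ near $f$. All balls below refer to $\|\cdot\|_A$. If $o$ is the centroid of the $(d+1)$-dimensional body $Z$, then $o-Z\subseteq(d+1)(Z-o)$, and so $Z-Z\subseteq(d+2)(Z-o)$. By \eqref{eq:fat}, $Z$ contains a ball of radius $1/(d+2)$. Hence $Z/\Lambda\subseteq V\cap E$ contains a ball of radius $2\iota$.

By (i), we can move the center of this ball by at most $\iota$, to a point $\varphi_0$ such that $f(q)+\varphi_0(q)$ is a multiple of $\gamma\iota a_q$ for every $q\in Q$. Put $f_0=f+\varphi_0$ and $y_q=f_0(q)$. Then $\|\varphi_0\|_A\leq1$, and $W$ contains the ball of radius $\iota$ about $f_0$. By \eqref{eq:active}, $|y_q|\leq(M+1)u_q\leq2(M+1)a_q$, as required.

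\begin{lemma}\label{lem:cap}
The sign and $t$ can be chosen so that $f_0\in X'$ and every $f'\in X'$ satisfies $\|f'-f\|_A\leq8\Lambda$. In case (b), we can also ensure that $\xi(f'-f)\leq 8$.
\end{lemma}
\begin{proof}
We have $f_0\in X$, and $|\alpha_q(f'-f)|=|\alpha_q(\varphi_0)|\leq1$ for all $f'\in X$ and $q\in Q$. In case (a), take $t=1$. Then $X'=X$, and Lemma~\ref{lem:control} applies.

In case (b), define
\[
\chi_Q(\varphi)=\frac{\varphi(p)}{g_Q(p)}+\frac{-\varphi(c)}{g_Q(c)} .
\]
By Lemma~\ref{lem:flat}, $\chi/2\leq\chi_Q\leq2\chi$ on $V$. Since $\chi_Q(g_Q)=0$, the restriction of $\chi_Q$ to $\Pi$ is a multiple of $\ell$. Choose the sign so that this multiple is nonnegative. As $X\subseteq f_0+\Pi$, the quantity $\chi_Q(f'-f)$ is then, on $X$, a nonnegative and nondecreasing affine function of $\ell(f')$.

Let $t_0=(\ell(f_0)-\ell_1)/(\ell_2-\ell_1)$. In the norm $|\cdot|_W$, the set $X$ has diameter at most $2(d+1)$ and contains a disk of radius $\iota/\sqrt m$ about $f_0$ in the plane $f_0+\Pi$. Hence $t_0=\Omega(\zeta^{3/2})$, and the power of two $t\in[t_0,2t_0)$ is permitted.

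With this choice, $f_0\in X'$. Every $f'\in X'$ has $\ell(f')-\ell_1\leq2(\ell(f_0)-\ell_1)$, and therefore $\chi_Q(f'-f)\leq2\chi_Q(\varphi_0)$. It follows that $\xi(f'-f)\leq8\xi(\varphi_0)\leq8$. Now apply Lemma~\ref{lem:control} with $K=8$. \qed
\end{proof}

\begin{lemma}\label{lem:cell}
The resulting cell contains $(f,g)$. Its first simplex has diameter at most $M/4$ in $\|\cdot\|_A$, and its second simplex has diameter at most $M/4$ in $\|\cdot\|_B$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:round}, $z-f_0=\nu(f_1-z)$ for some $f_1\in X'$. Thus $z=(f_0+\nu f_1)/(1+\nu)$, and by convexity $W$ contains the ball of radius $\rho$ about $z$. Since $\rho\leq1/2$ and $u_q<2a_q$, we get $\rho E\subseteq Y$. As $\|z-f\|_A\leq8\Lambda$, the set $z+(8\Lambda/\rho)Y$ contains $f$.

Next, let $\varphi\in Y$. Both $z+\varphi-f$ and $z-\varphi-f$ lie in $V$. For $q\in Q$ we have $|\alpha_q(z+\varphi-f)|\leq2$. In case (b), we also have
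\[
\xi(z+\varphi-f)=2\xi(z-f)-\xi(z-\varphi-f)\leq16 .
\]
Lemma~\ref{lem:control} gives $\|z+\varphi-f\|_A\leq16\Lambda$, so $\|\varphi\|_A\leq24\Lambda$. Hence $z+(8\Lambda/\rho)Y$ has diameter at most $384\Lambda^2/\rho$. Passing to a simplex multiplies this by at most $\nu$, which gives $M/4$.

Finally, $g\in G'$. For any $g'\in G'$, the difference $\psi=g'-g$ has $J'(\psi)\leq1$ and $|\alpha'_q(\psi)|\leq2$ for $q\in Q$. By (ii), $\|\psi\|_B\leq2\sqrt d/\gamma$. So the second simplex has diameter at most $4\nu\sqrt d/\gamma\leq M/4$. \qed
\end{proof}

To finish, take any $q\in R$, and suppose that the first inequality of \eqref{eq:small} holds. By Lemma~\ref{lem:cell}, every $f'$ in the first simplex satisfies
\[
|f'(q)-f(q)|\leq Mu_q/4\leq(|f(q)|+\zeta)/2 .
\]
If $f(q)\geq-\zeta$, then all these values $f'(q)$ are at least $-2\zeta$. If $f(q)<-\zeta$, then all of them are negative. If the second inequality of \eqref{eq:small} holds instead, the same argument applies to $g$ and the second simplex. So no point of $R$ is undecided, and Lemma~\ref{lem:main} is proved. \qed

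\section{Selecting a Common Basis}
\label{sec:basis}

It remains to prove Lemma~\ref{lem:basis}. We use the following facts about integral generalized polymatroids, all of which can be found in Frank and Tardos~\cite{FT}.
\begin{itemize}
\item The base polytope of a matroid and the interval $[0,1]$ belong to this class.
\item The class is closed under coordinate projections, direct products, and nonempty intersections with a hyperplane on which the sum of the coordinates is a given integer.
\item The intersection of any two members is an integral polyhedron.
\end{itemize}
The last fact is a form of the matroid intersection theorem.

\paragraph{Reduction to a qualitative statement.}
Choose coordinates in which $A$ and $B$ are the standard forms. Discard the indices with $\pi_q=0$. The pairs $(\alpha_q^2,\alpha_q'^2)$ lie in a space of dimension $(d+1)^2$. By Carath\'eodory's theorem for cones, we may therefore change the weights and discard further indices, so that \eqref{eq:balance} still holds and $|R|\leq(d+1)^2$.

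For each value of $|R|$, the data satisfying \eqref{eq:balance}, now with zero weights allowed, form a compact set, since $\pi_q\leq1$. We show that for all such data, some $Q\subseteq R$ satisfies (i)--(iii) with some $\gamma>0$. The same $Q$ then works for all nearby data with $\gamma/2$, and compactness gives a uniform $\gamma$.

Thus it suffices to find $Q$ such that the families $\{\alpha_q\}_{q\in Q}$ and $\{\alpha'_q\}_{q\in Q}$ are linearly independent, and the right-hand sides in (ii) and in one case of (iii) are positive definite, with $|Q|$ as stated there.

\paragraph{The qualitative statement.}
Write $J$ and $J'$ as sums of squares of linear forms, which we call \emph{auxiliary}. Call a subset of $R\cup\{\xi\}$ \emph{$A$-admissible} if its forms, together with some auxiliary forms of $J$, make up a basis of the dual of $\calA$. Define \emph{$B$-admissible} subsets of $R$ in the same way, using the $\alpha'_q$ and $J'$. Let $P_A$ and $P_B$ be the convex hulls of the indicator vectors of these sets. Both are projections of base polytopes of linear matroids.

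Suppose that linear forms $v_1,v_2,\ldots$ satisfy $\sum_iv_i^2=\|\cdot\|^2$. By the Cauchy--Binet formula, the squared determinants form a probability distribution on the bases among them, and $v_i$ is chosen with probability equal to its squared norm. Applying this to both equations in \eqref{eq:balance} shows that
\[
(\pi,\tfrac12)\in P_A\cap(P_B\times[0,1]).
\]
This intersection is integral, so $(\pi,\frac12)$ is a convex combination of its integer points. One of them has last coordinate $0$, and another has last coordinate $1$. Hence there are $B$-admissible sets $T,T'\subseteq R$ such that $T$ and $T'\cup\{\xi\}$ are $A$-admissible. Since $\dim H=d$, both $T$ and $T'$ have at most $d$ elements.

If $|T|\leq d-1$, then $Q=T$ satisfies (a). If $|T'|=d$, then $T'\cup\{\xi\}$ is itself a basis, and $Q=T'$ satisfies (c).

Otherwise $|T'|\leq d-1<|T|$. Let $P'_A$ be the projection of $P_A$ that drops the coordinate of $\xi$. The indicator vectors of $T$ and $T'$ both lie in $P'_A\cap P_B$. So this polytope meets the hyperplane on which the coordinates sum to $d-1$. By the facts above, the section contains an integer point. This point is a $B$-admissible set $Q$ of size $d-1$ for which $Q$ or $Q\cup\{\xi\}$ is $A$-admissible, and so it satisfies (b).

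In every case, admissibility also gives the required independence and (ii). This proves Lemma~\ref{lem:basis}. \qed

\end{document}
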